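\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\rdup}[1]{\left\lceil{#1}\right\rceil}

\title{Non-vanishing with multiplier ideals for arbitrary singular metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

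\begin{document}

\begin{abstract}
Let $(F,h_F)$ and $(L,h)$ be line bundles with singular hermitian metrics on a projective manifold $X$, the first with strictly positive and the second with semipositive curvature current. We prove that if $K_X+F+mL$ has a non-zero square integrable section for one integer $m$, possibly negative, then it has one for a set of positive integers $m$ with bounded gaps. Nothing is assumed about the singularities of the metrics. This gives Shokurov's non-vanishing theorem with multiplier ideals for every pseudo-effective line bundle, and a weighted form of Wiegerinck's dichotomy for pseudoconvex balanced domains in every dimension.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

All varieties in this paper are complex. A non-vanishing theorem produces sections of adjoint line bundles from numerical information. Shokurov's theorem \cite{Sh} does this for nef line bundles, and the theorems of Birkar--Cascini--Hacon--McKernan \cite{BCHM} and P\u aun \cite{Pa} do it for pseudo-effective ones. A pseudo-effective line bundle $L$ often comes with a singular metric $h$. The useful sections are then those in the multiplier ideal $\cI(h^m)$, because Nadel vanishing and $L^2$ extension apply to them.

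Such sections are easy to find after twisting by a sufficiently ample line bundle. The problem of finding them when the twist is merely positive and $h$ is arbitrary goes back to Tsuji \cite{Ts} and Siu \cite{Siu}. Our main result solves this problem.

\begin{thm}\label{t-main}
Let $X$ be a projective manifold, and let $(F,h_F)$ and $(L,h)$ be line bundles with singular hermitian metrics. Assume that

$\bullet$ the curvature of $h_F$ dominates a K\"ahler form,

$\bullet$ the curvature of $h$ is a positive current,

$\bullet$ for some $m_0\in\Z$, the bundle $K_X+F+m_0L$ has a non-zero meromorphic section $s$ with $\int_X|s|^2_{h_Fh^{m_0}}<\infty$.

Then the set of $m\in\N$ such that
$$
H^0\big(X,\cO_X(K_X+F+mL)\otimes\cI(h_Fh^m)\big)\neq0
$$
has bounded gaps. In particular, it has positive lower density.
\end{thm}

A subset of $\N$ has \emph{bounded gaps} if it meets every interval in $\N$ of some fixed length. The proof is completed in section 6, which opens with an outline of the argument.

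\begin{rem}
The third assumption is clearly necessary. The first cannot be weakened to semipositivity: take an elliptic curve, $F$ trivial, $L$ flat and non-torsion, and $m_0=0$. Nor can one expect an arithmetic progression in the conclusion. On $\PP^1$ take $F=\cO(2)$ with curvature $\frac34[0]+\frac34[\infty]+\frac12\omega_{FS}$, and $L=\cO(1)$ with curvature $\nu[0]+(1-\nu)[\infty]$, where $\nu\in(0,1)$ is irrational. Then sections exist exactly when $m\nu$ is at distance less than $\frac14$ from $\Z$.
\end{rem}

Negative values of $m_0$ give the following form of Shokurov's theorem. We write $\cI(B,h^t)$ for the ideal of germs $\sigma$ such that $|\sigma|^2|s_B|^{-2}e^{-t\phi}$ is locally integrable, where $s_B$ is a multivalued local equation of $B$ and $h=e^{-\phi}$.

\begin{cor}\label{c-shokurov}
Let $(X,B)$ be a klt pair with $X$ a projective manifold, and let $(L,h)$ be a line bundle with a singular metric of semipositive curvature. Assume that $aL-(K_X+B)$ is nef and big for some real number $a\ge0$. Then
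$$
H^0\big(X,\cO_X(mL)\otimes\cI(B,h^{m-a})\big)\neq0
$$
for a set of $m$ with bounded gaps.
\end{cor}

For example, on a weak Fano manifold $H^0(X,\cO_X(mL)\otimes\cI(h^m))\ne0$ for such a set of $m$, whatever $(L,h)$ is. Taking instead for $L$ a multiple of a pseudo-effective $\Q$-divisor $K_X+B+A$, with $A$ ample, we recover the non-vanishing theorem of \cite{BCHM} for these pairs, now with prescribed singularities. The proof uses neither the minimal model program nor extension of pluricanonical forms.

Positive values of $m_0$ have an application to Bergman spaces. Wiegerinck \cite{Wi} asked whether the Bergman space of a pseudoconvex domain is always zero or infinite dimensional. Yuan \cite{Yu} recently showed that it is not. Pflug and Zwonek \cite{PZ} proved the dichotomy for balanced domains in $\C^2$ and asked about higher dimensions. We obtain it in all dimensions after inserting an arbitrarily small weight.

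\begin{cor}\label{c-balanced}
Let $\Omega\subseteq\C^n$ be a pseudoconvex balanced domain, $n\ge2$, and let $0<\epsilon<n$. Then the space of holomorphic functions $\sigma$ on $\Omega$ with
$$
\int_\Omega|\sigma|^2(1+|z|^2)^{-\epsilon}<\infty
$$
is zero or infinite dimensional. In the second case, the degrees of the homogeneous polynomials in it have bounded gaps.
\end{cor}

Our argument needs $\epsilon>0$, so it does not answer the unweighted question of \cite{PZ}.

For a large class of metrics no initial section is needed. We call a closed positive current \emph{non-degenerate} if there is no covering family of curves along which it is concentrated on finitely many points; see Definition \ref{d-degenerate}. Section 5 proves relative versions of the next result.

\begin{thm}\label{t-nondeg-intro}
Let $X$, $(F,h_F)$ and $(L,h)$ satisfy the first two assumptions of Theorem \ref{t-main}, and assume that the curvature $T$ of $h$ is non-degenerate.

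$(1)$ If $T$ has no divisorial part, then the space of sections in Theorem \ref{t-main} is non-zero for every $m\gg0$.

$(2)$ If $T$ is a countable sum of divisors, then for each $r$ there is $M$ such that every interval of length $M$ in $\N$ contains $r$ consecutive values of $m$ for which this space is non-zero.
\end{thm}

Part (2) is the heart of the paper. An infinite sum of divisors has too many coefficients for Diophantine approximation, and it carries no positivity with which to create log canonical centres. We use instead a component with a very small coefficient. As $m$ grows, its coefficient moves so slowly that it stays just short of a jump for a long time, and during this time sections can be lifted from that component.

We close with a comparison with earlier work. Tsuji \cite[\S4]{Ts} studied the spaces of Theorem \ref{t-main} through numerically trivial fibrations, and Theorem \ref{t-nondeg-intro}(1) follows his idea. Eckl \cite{Ec} constructed these fibrations rigorously. He showed that a numerically trivial metric has a countable sum of divisors as its curvature, so this is the case that the method leaves untouched. Siu \cite[\S6]{Siu} proved a non-vanishing theorem with multiplier ideals in which the strictly positive metric lives on some $p_0L-K_X$ and further conditions are imposed. He also introduced the dichotomy between finite sums of divisors and all other currents. P\u aun \cite[Theorem 0.1]{Pa} allows arbitrary currents, under an $L^{1+\varepsilon}$ version of our third assumption with $m_0=-1$. His conclusion is the existence of an effective $\R$-divisor, with no statement about multiplier ideals. As far as we know, Theorem \ref{t-main} and Corollary \ref{c-shokurov} were not known for arbitrary metrics. Section 4 adapts the familiar cutting of log canonical centres \cite{Sh,AS}, applied to direct images in the spirit of \cite{Ko}.

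\section{\textbf{Preliminaries}}

\subsection*{\textbf{Notation and basic definitions}}

A \emph{manifold} is a smooth connected projective variety, possibly a point. A \emph{divisor} is an $\R$-divisor. A \emph{fibration} $f\colon X\to Z$ is a surjective morphism of manifolds with connected fibres, denoted $X_z$. We normalise $dd^c$ so that $dd^c\log|t|^2=[\Div t]$. Pullbacks to birational models and restrictions to fibres are often left out of the notation. For the standard facts on currents and multiplier ideals we refer to \cite{De1,De2}.

\begin{defn}[Weights]
For a divisor $D$ on a manifold $X$, choose a function $\gamma_D$ such that $\theta_D:=dd^c\gamma_D+[D]$ is a smooth form. It is unique up to a smooth function. If $D\ge0$, then $\gamma_D$ is bounded below and $-\gamma_D$ is quasi-plurisubharmonic (quasi-psh). If $D\equiv0$, we take $\theta_D=0$.

A \emph{weight} is a function $\chi=\gamma_D+u$ with $u$ quasi-psh. Its \emph{curvature} is $dd^c\chi+[D]=\theta_D+dd^cu$. We may always increase $D$, and this increases the curvature. In particular we may take $D$ integral, and then $e^{-\chi}$ is a singular metric on $\cO_X(D)$. The weight is

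$\bullet$ \emph{semipositive} if its curvature is $\ge0$ for some choice of $D$,

$\bullet$ \emph{$A$-positive}, for an ample divisor $A$, if for some choice of $D$ its curvature dominates a K\"ahler form in the class of $A$,

$\bullet$ \emph{strictly positive} if it is $A$-positive for some ample $A$,

$\bullet$ \emph{big} if it is semipositive and $\chi-\gamma_E$ is strictly positive for some divisor $E\ge0$.
\end{defn}

In the last case $\chi-\eta\gamma_E$ is strictly positive for all $\eta\in(0,1]$, and $E$ can be chosen so that its support contains any given divisor. A big weight stays big on a higher smooth birational model and on almost every fibre of a fibration.

\begin{defn}[Square integrable forms]
For a measurable function $\chi$ on $X$, let $\cH(X,\chi)$ be the space of rational forms $s$ of top degree with $\int_X|s|^2e^{-\chi}<\infty$. This space is birationally invariant. It increases with $\chi$ and is unchanged if we add a bounded function to $\chi$. For a weight $\chi=\gamma_D+u$ with $D$ integral,
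$$
\cH(X,\chi)=H^0\big(X,\cO_X(K_X+D)\otimes\cI(u)\big).
$$

For a divisor $Q$ we write $\cH(X,Q)=\cH(X,\gamma_Q)$. We let $\omega_X(Q)$ be the sheaf of rational top forms which are locally square integrable against $e^{-\gamma_Q}$. It is compatible with pushing down from higher models, and it equals $\cO_X(K_X+\rdup Q)$ when the fractional part of $Q$ has simple normal crossing support.

A weight $\chi$ \emph{has sections on the fibres} of a fibration $X\to Z$ if the set of $z$ with $\cH(X_z,\chi)\ne0$ is not of measure zero.
\end{defn}

By Siu's theorem, a closed positive $(1,1)$-current is uniquely $\sum\nu_i[G_i]+R$, where the $G_i$ are countably many prime divisors, $\nu_i>0$, and $R\ge0$ has zero generic Lelong number along every prime divisor. We call the sum the \emph{divisorial part}.

\subsection*{\textbf{Approximating weights by divisors}}

\begin{lem}\label{l-open}
Let $\chi$ be a weight and $s\in\cH(X,\chi)$. Then the density of $|s|^2e^{-\chi}$ is in $L^p$ for some $p>1$. If $u$ is quasi-psh, then $s\in\cH(X,\chi+\eta u)$ for all small $\eta>0$.
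\end{lem}
\begin{proof}
Locally the density is comparable to $|\sigma|^2e^{-v}$ with $\sigma$ holomorphic and $v$ psh. The strong openness theorem \cite{GZ} says that if this function is locally integrable, then so is $|\sigma|^2e^{-pv}$ for some $p>1$. This gives the first claim. The second follows by H\"older's inequality, since $e^{-\eta u}$ is integrable for small $\eta$ by Skoda's theorem.
\end{proof}

\begin{lem}\label{l-twist}
If $\chi$ is strictly positive and $I\equiv0$ is an integral divisor, then $\cH(X,\chi+\gamma_I)$ and $\cH(X,\chi)$ have the same dimension.
\end{lem}
\begin{proof}
By Nadel vanishing the two dimensions are the Euler characteristics of a coherent sheaf and of its twist by $\cO_X(I)$. These are equal by Riemann--Roch.
\end{proof}

\begin{rem}[Demailly's approximation]\label{r-demailly}
Let $u\le0$ be quasi-psh on $X$. For $k\ge1$ let $\mu_k\colon X_k\to X$ be a log resolution of $\cI(ku)$, and write $\cI(ku)\cO_{X_k}=\cO(-J_k)$. Put $u_k=-\frac1k\gamma_{J_k}$, which we also view as a function on $X$. It is bounded above, and the following hold \cite{De1}.

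$(1)$ $u\le u_k+O(1)$, by the Ohsawa--Takegoshi theorem.

$(2)$ $e^{k(u_k-u)}$ is integrable on $X$, by the definition of $\cI(ku)$.

$(3)$ If $\theta_D+dd^cu\ge0$ and $A$ is ample, then there is $b>0$ such that $\mu_k^*(D+\frac bkA)-\frac1kJ_k$ is nef for every $k$. This follows from Nadel vanishing and Castelnuovo--Mumford regularity.
\end{rem}

The next lemma is a variant of the equisingular approximation of \cite{DPS}.

\begin{lem}\label{l-compare}
Let $f\colon Y\to X$ be a surjective morphism of manifolds, $\chi$ a weight on $Y$, and $u,u_k$ as in Remark \ref{r-demailly}. If $c'>c>0$, then for $k\gg0$
$$
\cH(Y,\chi+c'f^*u_k)\subseteq\cH(Y,\chi+cf^*u).
$$
\end{lem}
\begin{proof}
First note that there is $\kappa\in(0,1)$ such that $f^*L^q(X)\subseteq L^{\kappa q}(Y)$ for all $q$. Indeed, let $\omega$ be a K\"ahler form on $Y$, let $e$ be the relative dimension, and write $f^*dV_X\wedge\omega^e=J\,dV_Y$. Locally $J$ is comparable to a sum of squared moduli of holomorphic functions, so a small negative power of $J$ is integrable. For $\alpha\ge0$ the integral $\int_Y(f^*\alpha)J\,dV_Y$ is a constant multiple of $\int_X\alpha\,dV_X$. H\"older's inequality now gives the claim.

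The left hand side of the lemma lies in the finite dimensional space $\cH(Y,\chi)$. By Lemma \ref{l-open} there is $p>1$ such that $|s|^2e^{-\chi}\in L^p$ for every $s$ in that space. Let $s$ belong to the left hand side. Over the set where $c'u_k\le cu$, the measure $|s|^2e^{-\chi-cf^*u}$ has finite mass. On the complementary set $X'_k$ we have $u_k-u\ge-(1-c/c')u$. So by Remark \ref{r-demailly}(2), $e^{-cu}\in L^{q_k}(X'_k)$ with $q_k=k(1-c/c')/c$. Once $\kappa q_k\ge p/(p-1)$, H\"older's inequality shows that the mass over $X_k'$ is also finite.
\end{proof}

\begin{lem}\label{l-algebraic}
Let $f\colon X\to Z$ be a fibration and $\chi$ an $A$-positive weight with sections on the fibres of $f$. Let $\chi_1,\dots,\chi_r$ be weights on $X$. Then there are a birational morphism $\mu\colon Y\to X$ from a manifold and a divisor $Q$ on $Y$ such that

$\bullet$ $Q-\frac12\mu^*A$ is nef and big,

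$\bullet$ $(f\mu)_*\omega_Y(Q)\neq0$,

$\bullet$ $\cH(Y,\gamma_Q+\chi_i)\subseteq\cH(X,\chi+\chi_i)$ for every $i$.
\end{lem}
\begin{proof}
Write $\chi=\gamma_D+u$ with $u\le0$ and $\theta_D+dd^cu\ge\theta_A$, where $\theta_A$ is K\"ahler. Apply Lemma \ref{l-open} on the fibres. A countable union of null sets is null, so $\gamma_D+c'u$ has sections on the fibres for all $c'>1$ close enough to $1$. Take $Y=X_k$ and $Q=\mu_k^*D-\frac{c'}kJ_k$, so that $\gamma_Q=\gamma_D+c'u_k+O(1)$. We have
$$
Q=c'\Big(\mu_k^*\big(D-A+\tfrac bkA\big)-\tfrac1kJ_k\Big)+\mu_k^*\Big(c'\big(1-\tfrac bk\big)A-(c'-1)D\Big).
$$
So the first property follows from Remark \ref{r-demailly}(3) when $c'$ is close to $1$ and $k\gg0$. By Remark \ref{r-demailly}(1), $\cH(Y_z,Q)\ne0$ for a Zariski dense set of $z$, and generic base change gives the second property. The third holds for $k\gg0$ by Lemma \ref{l-compare}.
\end{proof}

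\section{\textbf{Reduction to non-degenerate currents}}

In this section we show that every semipositive weight comes, up to a divisor, from a non-degenerate one. We then turn non-degeneracy into two uniform statements about subvarieties of bounded degree.

\begin{defn}\label{d-degenerate}
A \emph{covering family of curves} on a manifold $Z$ consists of a generically finite surjective morphism $p\colon\cC\to Z$ from a manifold and a fibration $\cC\to S$ of relative dimension one. A closed positive $(1,1)$-current $T$ on $Z$ is \emph{degenerate} if there are such a family and a dense Zariski open set $\cC^\circ\subseteq\cC$ such that $p^*T$ restricts to zero on $\cC_s\cap\cC^\circ$ for almost every $s\in S$. Otherwise $T$ is \emph{non-degenerate}. The latter includes the case when $Z$ is a point.
\end{defn}

\begin{lem}[cf. \cite{Ec}]\label{l-reduction}
Let $\varphi$ be a weight on $X$ with curvature $T\ge0$. After replacing $X$ by a higher smooth model, there are a fibration $f\colon X\to Z$, a weight $\varphi_Z$ on $Z$ with non-degenerate curvature $T_Z\ge0$, and a divisor $\Xi\equiv0$ on $X$ such that
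$$
\varphi=f^*\varphi_Z+\gamma_\Xi+O(1).
$$
If the original $T$ is a countable sum of divisors, then so is $T_Z$. If it has no divisorial part, then we can choose $T_Z$ without divisorial part.
\end{lem}
\begin{proof}
\emph{Step 1.} Consider fibrations $f$ from higher models of $X$ to manifolds $Z$ such that $T=f^*T_Z$ on a dense Zariski open set, for some closed positive current $T_Z$. The identity is one of them. Choose one with $\dim Z$ minimal. Suppose that $T_Z$ is degenerate along a family $p\colon\cC\to Z$.

In local coordinates $(s,w)$ on $\cC^\circ$ adapted to $\cC\to S$, the $dw\wedge d\bar w$ coefficient of $p^*T_Z$ vanishes, by Fubini's theorem. By positivity, so do all coefficients involving $dw$ or $d\bar w$. Thus $\iota_\xi p^*T_Z=0$ on $\cC^\circ$ for holomorphic vector fields $\xi$ tangent to the fibres.

\emph{Step 2.} Let $\cF$ be the $\C(Z)$-vector space of rational vector fields $\xi$ on $Z$ such that $\iota_\xi T_Z=0$ on some dense Zariski open set. Since $T_Z$ is closed, Cartan's formula shows that $\cF$ is closed under the Lie bracket. So it defines a foliation.

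The corresponding space of vector fields for the pullback of $T_Z$ to the Galois closure of $p$ is Galois invariant. Hence it is spanned by the pullback of $\cF$. By Step 1 the curves $p(\cC_s)$ are therefore tangent to $\cF$. Now, whenever a foliation has a tangent algebraic curve through a general point, there is a dominant rational map $g\colon Z\dashrightarrow Z'$ whose general fibres are irreducible, of positive dimension $e$, and tangent to the foliation. This is its algebraic part; see \cite[\S2]{LPT} and \cite[Definition 2.4]{AD}.

\emph{Step 3.} We may assume that $g$ is a fibration. On a dense Zariski open set $Z^\circ$, the map $g$ is a submersion with connected fibres, and $T_Z$ is closed, real, and killed by contraction with vertical vector fields. So $T_Z=g^*T'$ on $Z^\circ$ for a closed positive current $T'$ on $g(Z^\circ)$. Assume $d'=\dim Z'>0$, as otherwise $T'=0$. For K\"ahler forms $\omega$ on $Z$ and $\omega'$ on $Z'$, the mass of $T'$ is a constant multiple of
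$$
\int_{Z^\circ}T_Z\wedge\omega^e\wedge g^*\omega'^{\,d'-1}<\infty.
$$
By the Skoda--El Mir theorem, $T'$ extends to a closed positive current on $Z'$. This contradicts the minimality of $\dim Z$. Hence $T_Z$ is non-degenerate.

\emph{Step 4.} On a dense Zariski open set $f$ is a submersion and $T=f^*T_Z$. So if the original $T$ is a countable sum of divisors, then so is $T_Z$. If the original $T$ has no divisorial part, then the divisorial part of $T_Z$ is a finite sum. We remove it, which does not affect non-degeneracy.

By the support theorem, $T-f^*T_Z$ is the current of a divisor. So the class of $f^*T_Z$ lies in $N^1(X)_\R$. Intersecting with a power of an ample class and pushing forward, we see that the class of $T_Z$ lies in $N^1(Z)_\R$. Hence $T_Z$ is the curvature of a weight $\varphi_Z$. Finally $dd^c(\varphi-f^*\varphi_Z)=-[\Xi]$ for a divisor $\Xi$, and this forces $\Xi\equiv0$.
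\end{proof}

For the rest of the section, $Z$ is a manifold of dimension $d\ge1$, and degrees are taken with respect to a very ample divisor $H$. Curves are irreducible and reduced.

\begin{rem}[Generic curves]\label{r-generic}
Let $\Bbbk\subset\C$ be a countable algebraically closed field over which $Z$, $H$ and a given countable collection of data are defined. Call a subvariety of $Z$ \emph{generic} if it lies in no proper closed subset defined over $\Bbbk$. A very general point of a generic subvariety is generic.

(1) Let $C$ be a generic curve. Then there is a covering family of curves whose very general member maps birationally onto a conjugate of $C$ under $\operatorname{Aut}(\C/\Bbbk)$. To see this, take the closure over $\Bbbk$ of the point $[C]$ in the Hilbert scheme. The curves it parametrises dominate $Z$. Cut it down to dimension $d-1$ by very general hyperplanes, and resolve singularities.

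(2) Let $C_1,C_2,\dots$ be curves of degree $\le c$. Assume that each proper closed subset of $Z$ defined over $\Bbbk$ contains $C_n$ for only finitely many $n$. After passing to a subsequence, there is a generic curve $C$ of degree $\le c$ with the following property: any constructible condition over $\Bbbk$ satisfied by $C$ is satisfied by $C_n$ for $n\gg0$. Indeed, curves of degree $\le c$ are parametrised by a scheme of finite type over $\Bbbk$. Choose a minimal closed subset over $\Bbbk$ containing infinitely many terms of the sequence, and let $C$ be a $\Bbbk$-generic member of it.
\end{rem}

Let $\gamma_D+v$, with $v\le0$, be a weight on $Z$ with curvature $R\ge0$. Apply Remark \ref{r-demailly} to $v$. We get $\mu_k\colon Z_k\to Z$, functions $v_k$, and nef divisors
$$
P_k=\mu_k^*\big(D+\tfrac bkH\big)-\tfrac1kJ_k.
$$
Choose $\Bbbk$ so that the $\mu_k$ and the components of $D$ and of the $J_k$ are defined over it. We write $P_k\cdot C$ for the degree of $P_k$ on the birational transform of a generic curve $C$.

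\begin{lem}\label{l-degree}
Assume that $R$ is non-degenerate and has no divisorial part. Then for each $c$ there is $\rho>0$ such that $P_k\cdot C\ge\rho$ for every $k$ and every generic curve $C$ of degree $\le c$.
\end{lem}
\begin{proof}
Fix such a curve $C$, and let $p\colon\cC\to Z$ be the family of Remark \ref{r-generic}(1), with very general member $\cC_s$. For a prime divisor $E$ on $\cC$ dominating $S$, let $\nu_E$ be the generic Lelong number of $p^*R$ along $E$. Let $r_E$ be the coefficient of $E$ in $K_{\cC/Z}$, and put $e_k(E)=\frac1k\ord_E\big(\cI(kv)\cO_\cC\big)$. Parts (1) and (2) of Remark \ref{r-demailly} give
$$
0\le\nu_E-e_k(E)\le\frac{r_E+1}k.
$$
Since $R$ has no divisorial part, $\nu_E=0$ unless $p$ contracts $E$, and in that case $r_E\ge1$. So $\nu_E-e_k(E)\le2r_E/k$ for all $E$, and only finitely many $\nu_E$ are non-zero.

Let $\delta(C)$ be the degree on $\cC_s$ of the closed positive current $p^*R-\sum\nu_E[E]$. It is positive because $R$ is non-degenerate. On the other hand,
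$$
P_k\cdot C=D\cdot C+\tfrac bkH\cdot C-\sum_Ee_k(E)\,E\cdot\cC_s.
$$
The number $K_{\cC/Z}\cdot\cC_s=\deg K_{\cC_s}-K_Z\cdot C$ is bounded in terms of $c$. So there is a constant $c_1$, independent of $C$ and $k$, such that
$$
0<\delta(C)\le P_k\cdot C\le\delta(C)+c_1/k.
$$

It remains to bound $\delta(C)$ away from zero. Suppose that $\delta(C_n)\to0$ for generic curves $C_n$ of degree $\le c$, and let $C$ be given by Remark \ref{r-generic}(2). For fixed $k$, the number $P_k\cdot C'$ is a constructible function of $C'$ over $\Bbbk$. So $P_k\cdot C=P_k\cdot C_n$ for $n\gg0$, and hence $\delta(C)\le P_k\cdot C\le c_1/k$. As $k$ is arbitrary, this contradicts $\delta(C)>0$.
\end{proof}

\begin{lem}\label{l-meet}
Let $T=\sum_{i\ge1}\nu_i[G_i]$ be non-degenerate. Let $\Sigma$ be a reduced divisor, and let $\ell_1$ and $c$ be given. Then there are $\ell_2>\ell_1$ and a reduced divisor $\Sigma'$ with the following property. Every subvariety $W\not\subseteq\Sigma'$ of positive dimension and degree $\le c$ meets $G_i\setminus\Sigma$ for some $i$ with $\ell_1<i\le\ell_2$.
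\end{lem}
\begin{proof}
Choose $\Bbbk$ so that $\Sigma$ and all the $G_i$ are defined over it, and enumerate the proper closed subsets of $Z$ defined over $\Bbbk$. Suppose the lemma fails. Then for each $n$ there is $W_n$, of positive dimension and degree $\le c$, which lies in none of the first $n$ subsets and misses $G_i\setminus\Sigma$ for $\ell_1<i\le n$. Cutting by general members of $|H|$, we may assume that $W_n$ is a curve.

By Remark \ref{r-generic}(2), some generic curve misses $G_i\setminus\Sigma$ for every $i>\ell_1$. By Remark \ref{r-generic}(1), so does the very general member of some covering family. Then $T$ restricts to zero on these curves outside $\Sigma\cup G_1\cup\dots\cup G_{\ell_1}$. So $T$ is degenerate, a contradiction.
\end{proof}

\section{\textbf{From jumps of direct images to sections}}

The two lemmas of this section are purely algebraic. They replace a direct image sheaf by one of the same kind with smaller support, in such a way that sections lift.

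\begin{defn}
A \emph{triple} $(Y,g,Q)$ over a manifold $Z$ consists of a manifold $Y$, a morphism $g\colon Y\to Z$, and a divisor $Q$ on $Y$ with $g_*\omega_Y(Q)\neq0$. Its \emph{support} is $g(Y)$.
\end{defn}

The sheaf $g_*\omega_Y(Q)$ is torsion free on $g(Y)$, so it is non-zero at every point of $g(Y)$. If the support is a point, then $\cH(Y,Q)\ne0$.

\begin{lem}\label{l-jump}
Let $(Y,g,Q)$ be a triple with support $W$. Let $B$ be a divisor and $\Sigma$ a reduced divisor on $Z$, and let $x\in W\setminus\Sigma$. Let $\Gamma\ge0$ be a divisor on $Y$ with $g(\Supp\Gamma)\ne W$. Assume that

$\bullet$ $Q-g^*B$ and $Q-\Gamma-g^*B$ are nef and big,

$\bullet$ the inclusion $g_*\omega_Y(Q-\Gamma)\subseteq g_*\omega_Y(Q)$ is strict at $x$.

Then there is a triple $(S,g_S,Q_S)$ such that $x\in g_S(S)\subsetneq W$, the divisor $Q_S-g_S^*B$ is nef and big, and
$$
\cH(S,Q_S+g_S^*\Theta)\ne0\quad\Longrightarrow\quad\cH(Y,Q+g^*\Theta)\ne0
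$$
for every divisor $\Theta$ supported in $\Sigma$ for which $B+\Theta$ is nef.
\end{lem}
\begin{proof}
We use Kodaira's lemma and pass to a log resolution. This gives arbitrarily small divisors $E_0,E_1\ge0$ such that $Q_0:=Q-E_0$ and $Q_1:=Q-\Gamma-E_1$ become ample after subtracting $g^*B$. We may assume that the components of $Q$, $\Gamma$, $E_0$, $E_1$ and $g^*\Sigma$ together have simple normal crossings. We may also assume $\rdup{Q_0}=\rdup Q$ and $\rdup{Q_1}=\rdup{Q-\Gamma}$.

For $t\in[0,1]$ put $Q_t=(1-t)Q_0+tQ_1$. As the $E_i$ are small, the coefficient in $Q_t$ of a component of $\Gamma$ is strictly decreasing in $t$. The other coefficients of $\rdup{Q_t}$ are constant. Choose the coefficients of $E_0$ and $E_1$ along $\Gamma$ generically. Then no two components of $\Gamma$ have integral coefficient at the same value of $t$. So as $t$ increases, $\rdup{Q_t}$ drops finitely many times, each time by one component of $\Gamma$.

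At one of these drops the direct image changes at $x$. That is, there are $t\in(0,1]$ and a component $S$ of $\Gamma$, with integral coefficient $n$ in $Q_t$, such that
$$
g_*\cO_Y(K_Y+\rdup{Q_t})\neq g_*\cO_Y(K_Y+\rdup{Q_t}+S)\quad\text{at }x.
$$
Pick a rational function $\tau$ with $\ord_S\tau=1$, and put $Q_S=(Q_t-n\Div\tau)|_S$ and $g_S=g|_S$. By adjunction, the quotient of the two direct images embeds in $g_{S*}\omega_S(Q_S)$. So we have a triple, and $x\in g_S(S)\subseteq g(\Supp\Gamma)$. Moreover $Q_S-g_S^*B$ is ample.

Since $x\notin\Sigma$, the divisor $S$ is not a component of $g^*\Sigma$. So for $\Theta$ as in the statement we have an exact sequence
\begin{multline*}
0\to\cO_Y(K_Y+\rdup{Q_t+g^*\Theta})\to\cO_Y(K_Y+\rdup{Q_t+g^*\Theta}+S)\\
\to\omega_S(Q_S+g_S^*\Theta)\to0.
\end{multline*}
As $Q_t+g^*\Theta$ is ample, the first term has no $H^1$, by Kawamata--Viehweg vanishing. So sections of the last term lift. Finally, $Q_t\le Q$ and the coefficient of $S$ in $Q$ is greater than $n$. Hence $\rdup{Q_t+g^*\Theta}+S\le\rdup{Q+g^*\Theta}$.
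\end{proof}

\begin{lem}\label{l-cut}
Let $(Y,g,Q)$ be a triple whose support $W$ has dimension $j\ge1$, and let $\Sigma$ be a reduced divisor on $Z$ not containing $W$. Let $B,B'$ be divisors on $Z$ such that $B'$ is nef, $B'^j\cdot W>j^j$, and $Q-g^*(B+B')$ is nef and big. Then the conclusion of Lemma \ref{l-jump} holds for every $x$ in a dense open subset of $W\setminus\Sigma$.
\end{lem}
\begin{proof}
After blowing up $Y$, we may assume that $g$ factors through a resolution $W'\to W$. Pick a non-zero section $s$ of $g_*\omega_Y(Q)$ over an affine open set. For general $x\in W$, the section $s$ is defined at $x$, the map $W'\to W$ is an isomorphism over $x$, and there is a point $y$ over $x$ outside $\Supp Q\cup\Supp\Div s$ at which $Y\to W'$ is smooth.

Since $B'|_{W'}$ has volume $>j^j$, counting sections gives an effective divisor on $W'$, numerically equivalent to $B'|_{W'}$, with multiplicity $\ge j$ at $x$. Let $\Gamma$ be its pullback to $Y$. Then $|s|^2e^{-\gamma_{Q-\Gamma}}$ is not integrable near $y$. So Lemma \ref{l-jump} applies.
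\end{proof}

\section{\textbf{Non-vanishing for non-degenerate currents}}

Throughout this section $f\colon X\to Z$ is a fibration, $d=\dim Z$, and $H$ is a very ample divisor on $Z$. The two theorems below are trivial when $d=0$, so in their proofs we assume $d\ge1$.

\subsection*{\textbf{Currents without divisorial part}}

\begin{thm}\label{t-residual}
Let $A$ be an ample divisor on $X$. Let $\varphi$ be a weight on $Z$ whose curvature is positive, non-degenerate, and has no divisorial part. Then there is $m_1$ such that
$$
\cH(X,\chi+mf^*\varphi)\neq0
$$
for every $m\ge m_1$ and every $A$-positive weight $\chi$ with sections on the fibres of $f$.
\end{thm}
\begin{proof}
\emph{Step 1.} Write $\varphi=\gamma_D+v$ with $v\le0$, and use the notation introduced before Lemma \ref{l-degree}. Fix $\epsilon\in(0,1]$ such that $\frac12A-2\epsilon f^*H$ is ample. Put $c=(d^2/\epsilon)^d$, take $\rho$ from Lemma \ref{l-degree}, and let $m_1>c/\rho$.

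For any $k$ and any $m'\ge m_1$ consider the nef divisor $B=m'P_k+\epsilon\mu_k^*H$. Let $W\subseteq Z_k$ be the birational transform of a generic subvariety of $Z$, of dimension $j\ge1$. We claim that
\begin{equation}\label{e-volume}
B^j\cdot W>d^{2d},\qquad\text{and hence}\qquad(\tfrac1dB)^j\cdot W>j^j.
\end{equation}
If $H^j\cdot W>c$, then $B^j\cdot W\ge\epsilon^jH^j\cdot W>d^{2d}$. Otherwise $j-1$ very general members of $|H|$ cut out a generic curve $C$ of degree $\le c$. Then $B^j\cdot W\ge m'\epsilon^{j-1}P_k\cdot C\ge m_1\epsilon^d\rho>d^{2d}$.

\emph{Step 2.} Fix $m\ge m_1$ and $\chi$. Apply Lemma \ref{l-algebraic}, with $\chi_1=mf^*\varphi$, to get $Y$ and $Q$. Choose $m'>m$ close to $m$, and then $k\gg0$. We can arrange that $\epsilon H-(m'-m)D-\frac{m'b}kH$ is ample. By Lemma \ref{l-compare} we can also arrange that
$$
\cH(Y,\gamma_Q+m\gamma_D+m'v_k)\subseteq\cH(Y,\gamma_Q+m\varphi)\subseteq\cH(X,\chi+mf^*\varphi).
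$$
Blow up $Y$ so that it has a morphism $g\colon Y\to Z_k$, and put
$$
Q'=Q+g^*\big(m\mu_k^*D-\tfrac{m'}kJ_k\big).
$$
The left hand space above is $\cH(Y,Q')$. By our choices, $(Y,g,Q')$ is a triple with support $Z_k$, and $Q'-g^*B$ is nef and big.

\emph{Step 3.} Consider any triple $(Y,g,Q')$ over $Z_k$ whose support $W$ is the birational transform of a generic subvariety of dimension $j$, and such that $Q'-\frac jdg^*B$ is nef and big. We show by induction on $j$ that $\cH(Y,Q')\ne0$. The case $j=d$ then proves the theorem.

The case $j=0$ is clear. For $j\ge1$, by \eqref{e-volume} we can apply Lemma \ref{l-cut} to the divisors $\frac{j-1}dB$ and $\frac1dB$, with $\Sigma=0$ and $x$ a very general point of $W$. The new triple has smaller support, and this support contains the generic point $x$. As $B$ is nef, the new triple satisfies the inductive hypothesis. Taking $\Theta=0$ we get $\cH(Y,Q')\neq0$.
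\end{proof}

\subsection*{\textbf{Infinite sums of divisors}}

Now let $\varphi$ be a weight on $Z$, with divisor $D$, whose curvature is a non-degenerate sum $\sum_{i\ge1}\nu_i[G_i]$. As $d\ge1$, the sum is infinite. Put
$$
D_\ell=D-\sum_{i\le\ell}\nu_iG_i.
$$
The numerical class of $D_\ell$ is that of $\sum_{i>\ell}\nu_iG_i$, so it tends to zero. An \emph{$\epsilon$-triple} is a triple $(Y,g,Q)$ over $Z$ such that $Q-\epsilon g^*H$ is nef and big.

The point of the next result is that $M$ depends neither on $\ell$ nor on the triple.

\begin{prop}\label{p-window}
Let $\epsilon>0$, $r\ge1$ and $0\le j\le d$. There is $M\in\N$ such that for every $\ell\gg0$ there is a reduced divisor $\Sigma\supseteq\Supp D\cup G_1\cup\dots\cup G_\ell$ with the following property. Let $(Y,g,Q)$ be an $\epsilon$-triple whose support has dimension $\le j$ and is not contained in $\Sigma$. Then there are $r$ consecutive integers $m\in[0,M]$ with
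$$
\cH(Y,Q+mg^*D_\ell)\neq0.
$$
\end{prop}
\begin{proof}
We use induction on $j$. If $j=0$, then $g^*D_\ell=0$ and we can take $M=r$. Assume $j\ge1$.

\emph{Step 1.} We choose the constants. Let $M_1$ be the number given by induction for $(\epsilon/2,r,j-1)$, and let $\Sigma(\ell)$ be the corresponding divisor for each $\ell\gg0$. Fix $\ell_1$ so large that $\Sigma(\ell_1)$ is defined and both divisors $\frac\epsilon4H\pm(M_1+1)D_{\ell_1}$ are ample.

Put $c=(2j/\epsilon)^j$. Apply Lemma \ref{l-meet} to $\Sigma(\ell_1)$, $\ell_1$ and $c$, to get $\ell_2$ and $\Sigma'$. Choose an integer $M_2$ with $M_2\nu_i\ge1$ for $\ell_1<i\le\ell_2$, and put $M=M_1+M_2$.

Let $\ell\ge\ell_2$ be so large that $\Sigma(\ell)$ is defined and both divisors $\frac\epsilon4H\pm MD_\ell$ are ample. Put
$$
\Sigma=\Sigma(\ell_1)\cup\Sigma'\cup\Sigma(\ell).
$$
Let $(Y,g,Q)$ be an $\epsilon$-triple with support $W\not\subseteq\Sigma$. By induction we may assume $\dim W=j$.

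\emph{Step 2.} Suppose $\deg W>c$. Apply Lemma \ref{l-cut} with $B=B'=\frac\epsilon2H$. We get an $\frac\epsilon2$-triple $(S,g_S,Q_S)$ whose support has dimension $<j$ and is not contained in $\Sigma(\ell)$. By induction, $\cH(S,Q_S+mg_S^*D_\ell)\ne0$ for $r$ consecutive $m\in[0,M_1]$. For these $m$ the divisor $B+mD_\ell$ is ample, so $\cH(Y,Q+mg^*D_\ell)\neq0$.

\emph{Step 3.} From now on suppose $\deg W\le c$. By the choice of $\Sigma'$, there are an index $i$ with $\ell_1<i\le\ell_2$ and a point $x\in W\cap G_i$ outside $\Sigma(\ell_1)$. Put $\Gamma=D_{\ell_1}-D_\ell$. This divisor is effective, its support does not contain $W$, and $M_2\Gamma\ge G_i$. For $0\le n\le M_2$ put
$$
Q_n=Q+ng^*D_\ell-M_1g^*\Gamma\qquad\text{and}\qquad\cF_n=g_*\omega_Y(Q_n).
$$
These sheaves agree with $g_*\omega_Y(Q)$ at the generic point of $W$, so each $(Y,g,Q_n)$ is a triple.

Near $x$ we have $D_{\ell_1}=0$, hence $D_\ell=-\Gamma$. So near $x$,
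$$
\cF_{n+1}=g_*\omega_Y(Q_n-g^*\Gamma)\subseteq\cF_n\qquad\text{and}\qquad\cF_{M_2}\subseteq\tau\cF_0,
$$
where $\tau$ is a local equation of $G_i$. By Nakayama's lemma $\tau\cF_0\ne\cF_0$ at $x$. Therefore there is $n<M_2$ such that $\cF_{n+1}\ne\cF_n$ at $x$. Fix this $n$.

\emph{Step 4.} For $t\in\{0,1\}$ we have
$$
Q_n-tg^*\Gamma=Q+(n+M_1+t)g^*D_\ell-(M_1+t)g^*D_{\ell_1},
$$
and $n+M_1+t\le M$. By Step 1, this divisor is nef and big after subtracting $\frac\epsilon2g^*H$. So we can apply Lemma \ref{l-jump} to $(Y,g,Q_n)$, with the divisors $g^*\Gamma$, $B=\frac\epsilon2H$ and $\Sigma(\ell_1)$. We get an $\frac\epsilon2$-triple whose support contains $x$ and has dimension $<j$.

Now use the inductive statement for $\ell_1$, and lift sections with $\Theta=mD_{\ell_1}$. We find $r$ consecutive $m\in[0,M_1]$ with $\cH(Y,Q_n+mg^*D_{\ell_1})\ne0$. Finally,
$$
Q_n+mg^*D_{\ell_1}=Q+(n+m)g^*D_\ell-(M_1-m)g^*\Gamma\le Q+(n+m)g^*D_\ell.
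$$
So the $r$ consecutive integers $n+m\in[0,M]$ have the required property.
\end{proof}

\begin{thm}\label{t-divisorial}
Let $\varphi$ be a weight on $Z$ whose curvature is a non-degenerate countable sum of divisors. Let $\chi$ be a strictly positive weight on $X$ with sections on the fibres of $f$. Then for each $r$ there is $M$ such that every interval $[m',m'+M]$ with $m'\in\N$ contains $r$ consecutive integers $m$ with $\cH(X,\chi+mf^*\varphi)\ne0$.
\end{thm}
\begin{proof}
Let the curvature of $\chi$ dominate a K\"ahler form $\theta_A$ in the class of an ample divisor $A$. Fix $\epsilon>0$ with $\frac14A-\epsilon f^*H$ ample, and let $M$ be given by Proposition \ref{p-window} for $(\epsilon,r,d)$.

We can write $\varphi=\gamma_{D_\ell}+v_\ell+O(1)$, with $v_\ell\le0$ and $\theta_{D_\ell}+dd^cv_\ell\ge0$. Take for $\theta_{D_\ell}$ the harmonic form in its class, with respect to a fixed K\"ahler metric. These forms tend to zero uniformly. So we can fix $\ell$ large enough for Proposition \ref{p-window} and such that $Mf^*\theta_{D_\ell}\le\frac12\theta_A$.

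Given $m'\in\N$, the weight
$$
\chi'=\chi+m'f^*\varphi+Mf^*v_\ell
$$
is $\frac12A$-positive. It has sections on the fibres of $f$, because $\varphi$ and $v_\ell$ are finite almost everywhere. Apply Lemma \ref{l-algebraic} to $\chi'$ and the weights $nf^*\gamma_{D_\ell}$, for $0\le n\le M$. We get an $\epsilon$-triple $(Y,g,Q)$ with support $Z$. Since $Mv_\ell\le nv_\ell$, for these $n$ we have
$$
\cH(Y,Q+ng^*D_\ell)\subseteq\cH(X,\chi'+nf^*\gamma_{D_\ell})\subseteq\cH(X,\chi+(m'+n)f^*\varphi).
$$
By Proposition \ref{p-window}, the left hand space is non-zero for $r$ consecutive values of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-nondeg-intro}]
Choose rational sections of $F$ and $L$, so that the two metrics are given by weights. Apply Theorems \ref{t-residual} and \ref{t-divisorial} with $f$ the identity. The condition on the fibres is then automatic.
\end{proof}

\section{\textbf{Proof of Theorem \ref{t-main} and Corollaries \ref{c-shokurov} and \ref{c-balanced}}}

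The plan is to use Lemma \ref{l-reduction} twice. We first apply it to the part of the curvature which is not divisorial. On the fibres of the resulting fibration the curvature is a countable sum of divisors, and by Theorem \ref{t-residual} it is enough to find sections on these fibres.

On such a fibre we apply Lemma \ref{l-reduction} again. On the fibres of the second fibration only finitely many divisors remain. There the given section reappears whenever $m-m_0$ times each of finitely many real numbers is close to an integer. Such $m$ have bounded gaps, so they meet the long intervals provided by Theorem \ref{t-divisorial}.

For weights $\psi$ and $\varphi$ on $X$ put
$$
\cN(X,\psi,\varphi)=\{m\in\N\mid\cH(X,\psi+m\varphi)\ne0\}.
$$

\begin{prop}\label{p-sum}
Let $\psi$ be a big weight on $X$, and $\varphi$ a weight whose curvature is a countable sum $\sum\nu_i[G_i]\ge0$. Assume that $\cH(X,\psi+m_0\varphi)\neq0$ for some $m_0\in\Z$. Then for every divisor $E\ge0$ there is $\eta>0$ such that $\cN(X,\psi-\eta\gamma_E,\varphi)$ has bounded gaps.
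\end{prop}
\begin{proof}
\emph{Step 1.} By Lemma \ref{l-reduction}, after passing to a higher model, we can write $\varphi=f^*\varphi_Z+\gamma_\Xi+O(1)$. Here $\Xi\equiv0$, and the curvature of $\varphi_Z$ is a non-degenerate countable sum of divisors. We may replace $E$ by any effective divisor whose support contains $\Supp E$. So we can assume that $\Supp\Xi\subseteq\Supp E$ and that $\psi-\eta\gamma_E$ is strictly positive for all $\eta\in(0,1]$.

Take a non-zero form in $\cH(X,\psi+m_0\varphi)$ and divide it by the pullback of a non-zero rational top form on $Z$. By Fubini's theorem, $\cH(X_z,\psi+m_0\gamma_\Xi)\ne0$ for almost every $z$. Now $\psi+m_0\gamma_\Xi$ is a weight, whatever the sign of $m_0$, so Lemma \ref{l-open} applies on these fibres. Hence for some $\eta\in(0,\frac12]$ the weight
$$
\chi=\psi+m_0\gamma_\Xi-2\eta\gamma_E
$$
has sections on the fibres of $f$. It is strictly positive because $\Xi\equiv0$.

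\emph{Step 2.} For a small $\delta>0$, let $\mathcal B$ be the set of $m\in\N$ such that every coefficient of $(m-m_0)\Xi$ is within $\delta$ of an integer. These are the times at which an orbit of a translation on a compact torus returns close to the origin. So $\mathcal B$ meets every set of $r$ consecutive natural numbers, for some $r$.

For $m\in\mathcal B$, let $I_m$ be the integral divisor nearest to $(m-m_0)\Xi$. If $\delta$ is small enough, then $(m-m_0)\Xi\ge I_m-\eta E$. Moreover $I_m\equiv0$, because its class is integral and close to zero. Therefore
$$
\psi-\eta\gamma_E+m\varphi\ge\chi+mf^*\varphi_Z+\gamma_{I_m}+O(1).
$$
By Lemma \ref{l-twist}, $m\in\mathcal B$ lies in $\cN(X,\psi-\eta\gamma_E,\varphi)$ as soon as $\cH(X,\chi+mf^*\varphi_Z)\ne0$. By Theorem \ref{t-divisorial}, there is $M$ such that every interval of length $M$ contains such an element of $\mathcal B$.
\end{proof}

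\begin{thm}\label{t-weights}
Let $\psi$ be a big weight and $\varphi$ a semipositive weight on a manifold $X$. If $\cH(X,\psi+m_0\varphi)\neq0$ for some $m_0\in\Z$, then $\cN(X,\psi,\varphi)$ has bounded gaps.
\end{thm}
\begin{proof}
\emph{Step 1.} Let $\sum\nu_i[G_i]+R$ be the Siu decomposition of the curvature of $\varphi$. Both summands have class in $N^1(X)_\R$, so $\varphi$ is a sum of two weights with these curvatures. Apply Lemma \ref{l-reduction} to the second one, and add the resulting $\gamma_\Xi$ to the first. After passing to a higher model we get a fibration $f\colon X\to Z$ and a decomposition
$$
\varphi=\varphi_1+f^*\varphi_Z+O(1).
$$
The curvature of $\varphi_1$ is a positive countable sum of divisors. The curvature of $\varphi_Z$ is positive, non-degenerate, and has no divisorial part. Choose $E\ge0$ such that $\psi-\eta\gamma_E$ is strictly positive for all $\eta\in(0,1]$.

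\emph{Step 2.} By Fubini's theorem, the restrictions of $\psi$ and $\varphi_1$ to almost every fibre $X_z$ satisfy the assumptions of Proposition \ref{p-sum}. So there is $\eta\in(0,1]$ such that
$$
\cN_z:=\cN(X_z,\psi-\eta\gamma_E,\varphi_1)
$$
has bounded gaps for a set of $z$ which is not null.

Let $\mathcal M$ be the set of $m\in\N$ for which $\chi_m:=\psi-\eta\gamma_E+m\varphi_1$ has sections on the fibres of $f$. For each $m\notin\mathcal M$, the set of $z$ with $m\in\cN_z$ is null. Hence $\cN_z\subseteq\mathcal M$ for almost every $z$, and so $\mathcal M$ has bounded gaps.

\emph{Step 3.} As $\varphi_1$ is semipositive, all the weights $\chi_m$ are $A$-positive for one ample divisor $A$. By Theorem \ref{t-residual}, every sufficiently large $m\in\mathcal M$ satisfies
$$
0\ne\cH(X,\chi_m+mf^*\varphi_Z)\subseteq\cH(X,\psi+m\varphi).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
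Choose rational sections of $F$ and $L$, and let $e^{-\psi}$ and $e^{-\varphi}$ be their squared norms. Then $\psi$ is a strictly positive weight and $\varphi$ is a semipositive weight. For every integer $m$, the square integrable meromorphic sections of $K_X+F+mL$ form the space $\cH(X,\psi+m\varphi)$. For $m\ge0$ this is the space in the statement. Apply Theorem \ref{t-weights}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-shokurov}]
Write $L=\cO_X(D)$, and let $\varphi=\gamma_D+u$ be the weight of $h$. Pick a rational top form $s$ and put $K_X=\Div s$. By Kodaira's lemma there is $E\ge0$ such that $(X,B+E)$ is klt and $N=aD-K_X-B-E$ is ample. Up to a bounded factor,
$$
|s|^2e^{-\gamma_N+a\varphi}=e^{au}|s_{B+E}|^{-2}\,dV.
$$
This has finite mass, because $u$ is bounded above and $(X,B+E)$ is klt.

Apply Theorem \ref{t-weights} with $\psi=\gamma_N+(\rdup a-a)\varphi$ and $m_0=-\rdup a$. For a set of $m$ with bounded gaps we get a non-zero rational function $\sigma$ with $\sigma s\in\cH(X,\gamma_N+(m-a)\varphi)$. In other words,
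$$
\int_X|\sigma|^2e^{-m\gamma_D}e^{-(m-a)u}|s_{B+E}|^{-2}\,dV<\infty.
$$
So $\sigma$ is a section of $\cO_X(mL)\otimes\cI(B,h^{m-a})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-balanced}]
If $\Omega=\C^n$, then the space is zero because $\epsilon<n$. Otherwise $\Omega=\{\rho<1\}$, where the Minkowski function $\rho$ is not identically zero and $\log\rho$ is psh. The space is invariant under the circle action. So if it is non-zero, then it contains a non-zero homogeneous polynomial.

The function $\rho$ is bounded above on the unit sphere. Integrating in polar coordinates, we see that a homogeneous polynomial $\sigma$ of degree $m$ belongs to the space if and only if
$$
\int_{|\zeta|=1}|\sigma(\zeta)|^2\rho(\zeta)^{-2(m+n-\epsilon)}<\infty.
$$
On $\PP^{n-1}$, with affine coordinates $w$, consider the weights
$$
\varphi=\log\rho(1,w)^2\qquad\text{and}\qquad\psi=\epsilon\log(1+|w|^2)+(n-\epsilon)\varphi.
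$$
The first is semipositive and the second is strictly positive. The condition above says that $\sigma(1,w)\,dw\in\cH(\PP^{n-1},\psi+m\varphi)$. Conversely, every element of this last space is a section of $K_{\PP^{n-1}}+\cO(m+n)$, so it comes from a homogeneous polynomial of degree $m$. The corollary now follows from Theorem \ref{t-weights}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} U.~Angehrn, Y.-T.~Siu, \emph{Effective freeness and point separation for adjoint bundles.} Invent. Math. 122 (1995).

\bibitem{AD} C.~Araujo, S.~Druel, \emph{Characterization of generic projective space bundles and algebraicity of foliations.} arXiv:1711.10174.

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type.} J. Amer. Math. Soc. 23 (2010).

\bibitem{De1} J.-P.~Demailly, \emph{Analytic methods in algebraic geometry.} International Press, 2012.

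\bibitem{De2} J.-P.~Demailly, \emph{Complex analytic and differential geometry.} Online book, 2012.

\bibitem{DPS} J.-P.~Demailly, T.~Peternell, M.~Schneider, \emph{Pseudo-effective line bundles on compact K\"ahler manifolds.} Internat. J. Math. 12 (2001).

\bibitem{Ec} T.~Eckl, \emph{Tsuji's numerical trivial fibrations.} J. Algebraic Geom. 13 (2004); arXiv:math/0202279.

\bibitem{GZ} Q.~Guan, X.~Zhou, \emph{A proof of Demailly's strong openness conjecture.} Ann. of Math. 182 (2015).

\bibitem{Ko} J.~Koll\'ar, \emph{Shafarevich maps and automorphic forms.} Princeton University Press, 1995.

\bibitem{LPT} F.~Loray, J.~V.~Pereira, F.~Touzet, \emph{Singular foliations with trivial canonical class.} Invent. Math. 213 (2018); arXiv:1107.1538.

\bibitem{Pa} M.~P\u aun, \emph{Relative critical exponents, non-vanishing and metrics with minimal singularities.} Invent. Math. 187 (2012); arXiv:0807.3109.

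\bibitem{PZ} P.~Pflug, W.~Zwonek, \emph{$L^2_h$-functions in unbounded balanced domains.} J. Geom. Anal. 27 (2017); arXiv:1609.01264.

\bibitem{Sh} V.~V.~Shokurov, \emph{The nonvanishing theorem.} Izv. Akad. Nauk SSSR Ser. Mat. 49 (1985).

\bibitem{Siu} Y.-T.~Siu, \emph{A general non-vanishing theorem and an analytic proof of the finite generation of the canonical ring.} arXiv:math/0610740.

\bibitem{Ts} H.~Tsuji, \emph{Finite generation of canonical rings.} arXiv:math/9908078.

\bibitem{Wi} J.~Wiegerinck, \emph{Domains with finite dimensional Bergman space.} Math. Z. 187 (1984).

\bibitem{Yu} Y.~Yuan, \emph{Pseudoconvex domains in complex Euclidean space with finite-dimensional Bergman spaces.} arXiv:2610.21749.

\end{thebibliography}

\end{document}
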